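# A short proof of the parametric lower bounds for Post embedding problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karandikar and Schmitz proved that lossy rewriting and the rational Post embedding problem over $k+2$ letters are $\mathbf F_{\omega^k}$-hard for $k\ge2$. We give a short, self-contained proof. It uses four rules, applied in either direction, and one integer potential that every move preserves and every loss strictly decreases. The proof works for all $k\ge1$ and needs only $k+1$ letters. This closes the gap between their lower and upper bounds for lossy rewriting.

## 1. Introduction

### The problems

Write $u\sqsubseteq v$ if $u$ is obtained from $v$ by deleting zero or more letters. A relation on words is *rational* if a finite two-tape automaton accepts it, and *synchronous* if the automaton can read both tapes in lockstep. It is *1-bld* if it is rational and related words differ in length by at most 1. We consider the following problems from [KS].

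- **Lossy rewriting (LR).** Given a relation $R$ and words $w\ne w'$, is there a chain
$$w\sqsupseteq v_1\mathrel R v_1'\sqsupseteq v_2\mathrel R v_2'\sqsupseteq\cdots\sqsupseteq v_m\mathrel R v_m'\sqsupseteq w'\,?\tag{$*$}$$
Our instances have $|w|=|w'|$, so allowing $m=0$ makes no difference.
- **Lossy termination (LT).** Given $R$ and $w$, is every chain $w\sqsupseteq v_1\mathrel R v_1'\sqsupseteq v_2\mathrel R\cdots$ finite?
- **Embedding (EP).** Given $R$, is $R\cap{\sqsubseteq}$ empty?
- **Lossy channel reachability (LCS).** Given a finite automaton with one FIFO channel that may lose letters, can one given configuration reach another?

Brackets indicate the class of relations allowed, as in LR[1-bld].

### Previous results

Chambart and Schnoebelen [CS] proved the hyper-Ackermannian lower bound for lossy channel systems over unbounded alphabets. Karandikar and Schmitz [KS] simplified and refined their construction. Their main theorem states that, for $k\ge2$, LR[1-bld] over $k+2$ letters is $\mathbf F_{\omega^k}$-hard. They obtain the same bound for EP[Rat], LT[1-bld] and LCS over $k+2$ letters, and for EP[Sync] over $k+3$ letters. They also show that LR[Rat] over $p$ letters is in $\mathbf F_{\omega^{p-1}}$ [KS, Prop. 3], and leave the one-letter gap open.

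I know of no later proof that is simpler or uses fewer letters. Lower bounds for richer models, such as [HSS, BS], follow the same scheme as [KS].

### What is new

**Theorem.** *For every $k\ge1$, the problems LR[1-bld], EP[Sync] (hence EP[Rat]), LCS and LT[1-bld] are $\mathbf F_{\omega^k}$-hard over an alphabet of $k+1$ letters.*

This implies all the lower bounds of [KS]. Together with their upper bound, it shows that LR[1-bld] and LR[Rat] over $k+1$ letters are $\mathbf F_{\omega^k}$-complete.

The main contribution is the proof, which removes three parts of the earlier argument.

1. **Pure codes and their robustness.** The proof in [KS] encodes ordinals below $\omega^{\omega^k}$ by words in a normal form. It imports from [CS, Prop. 4.3] the key fact that deletions between such words do not increase the Hardy function. Here each letter acts as a monotone, strictly inflationary map. Robustness then holds for *all* words, and the full proof is Lemmas 1 and 2.
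2. **Intermediate states.** The Hardy steps of [KS] are not rational. They are split into smaller steps, and losses must then be commuted past those steps [KS, App. B.2]. Here numbers are marks on one shared unary ruler. Each rule is already 1-bld, and the potential is defined on every configuration.
3. **Phases.** We need no separate forward, simulation and backward phases, and no weak-computation lemmas. All moves are available at all times. The source and target have equal potential, so a chain between them has no losses.

Several ideas are borrowed. Building a large budget and then undoing the computation, and storing a stack of ordinals by their differences, come from [CS, KS]. Evaluating fast-growing functions with counters and a stack appears in [LPS]. The operation $\alpha[x]$ below is Cichoń's predecessor [C], and Lemma 1 is a variant of the classical monotonicity under a norm bound (see [BCW]). Lemma 2 is the usual argument for simplification orders [D], which Touzet [T] combined with the Hardy hierarchy.

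### Background

For ordinals up to $\omega^k$, written in Cantor normal form, let
$$F_0(x)=x+1,\qquad F_{\gamma+1}(x)=F_\gamma^{\,x+1}(x),\qquad F_{\gamma+\omega^{i+1}}(x)=F_{\gamma+\omega^i(x+1)}(x).$$
Superscripts on functions denote iteration. Each $F_\gamma$ is increasing.

The class $\mathbf F_{\omega^k}$ consists of the problems decidable in deterministic time $F_{\omega^k}(p(n))$ for some $p$ in the lower levels $\mathscr F_{<\omega^k}$ of the extended Grzegorczyk hierarchy. It is closed under complement. Hardness refers to many-one reductions in $\mathscr F_{<\omega^k}$, which include all elementary ones. Using $x$ in place of $x+1$ in the last two clauses, as [KS] does, gives the same classes [S, §4].

A *counter machine* $M$ has finitely many locations and counters $z_1,\dots,z_d$. Its transitions increment, decrement or zero-test a counter. An *accepting run* goes from location $q_0$ to location $q_f\neq q_0$, with all counters zero at both ends. We reduce from the standard master problem.

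**Fact.** *It is $\mathbf F_{\omega^k}$-hard to decide, given $M$ and a unary number $n$, whether $M$ has an accepting run, under the promise that if it has one, then it has one of at most $F_{\omega^k}(n)$ steps.*

This is the definition of the class combined with the usual simulation of Turing machines by counter machines, whose exponential overhead is absorbed by $p$ [S, §2.3.2 and §4]. Apart from this, we use only textbook closure properties of rational relations.

## 2. Letters as monotone maps

Fix $k\ge1$. Order the vectors $\alpha=(a_k,\dots,a_1)\in\mathbb N^k$ lexicographically, and call their entries *digits*. This is a well-order, and we identify $\alpha$ with the ordinal $\omega^{k-1}a_k+\dots+\omega a_2+a_1$. For $1\le i\le k$, put
$$\alpha^{+i}=(a_k,\dots,a_{i+1},\,a_i+1,\,0,\dots,0).$$
The *index* of $\alpha\neq\mathbf 0$ is the least $i$ with $a_i>0$. For this $i$, put
$$\alpha[x]=(a_k,\dots,a_{i+1},\,a_i-1,\,x,\dots,x).$$
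When all digits are at most $x$, this is subtraction of 1 in base $x+1$. Three properties are immediate.

- **(A)** We have $\alpha[x]<\alpha$. Every $\beta<\alpha$ with digits at most $x$ satisfies $\beta\le\alpha[x]$.
- **(B)** If $i$ is the index of $\alpha$, then $\alpha[x]^{+i}=\alpha$.
- **(C)** We have $\alpha<\alpha^{+i}$, and $\alpha\le\beta$ implies $\alpha^{+i}\le\beta^{+i}$.

Unfolding the limit clause until it reaches a successor gives $F_\alpha(x)=F_{\alpha[x]}^{\,x+1}(x)$ for $\alpha\ne\mathbf 0$. We use the variant
$$G_{\mathbf 0}(x)=x+1,\qquad G_\alpha(x)=G_{\alpha[x]}^{\,x+1}(x)+1.$$
By induction on $\alpha$, we have $G_\alpha(x)\ge F_\alpha(x)>x$ for all $x$.

A *state* is a pair $(\alpha,x)$ in which every digit of $\alpha$ is at most $x$. Define a strict partial order on states by
$$(\alpha,x)\prec(\beta,y)\iff\alpha\le\beta\ \text{ and }\ x<y,$$
and let $\preceq$ mean "$\prec$ or equal".

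**Lemma 1.** *If $(\alpha,x)\prec(\beta,y)$, then $G_\alpha(x)<G_\beta(y)$.*

*Proof.* Use induction on $\beta$. The case $\beta=\mathbf 0$ is clear, so let $\beta\ne\mathbf 0$.

If $\alpha<\beta$, then $(\alpha,x)\prec(\beta[y],y)$ by (A). Hence $G_\alpha(x)<G_{\beta[y]}(y)<G_\beta(y)$.

If $\alpha=\beta$, then $(\alpha[x],x)\prec(\beta[y],y)$. A state remains a state when its second component grows, so we can apply the induction hypothesis $x+1$ times. This gives
$$G_{\alpha[x]}^{\,x+1}(x)<G_{\beta[y]}^{\,x+1}(y)\le G_{\beta[y]}^{\,y+1}(y).\qquad\square$$

Let the letters $0,1,\dots,k$ act on states by
$$(\alpha,x)\cdot0=(\alpha,G_\alpha(x)),\qquad(\alpha,x)\cdot i=(\alpha^{+i},x+1)\quad(1\le i\le k).$$
Words act from left to right. Think of $0$ as "call $G_\alpha$" and of $i$ as "return, restoring digit $i$". The increment on return keeps the digits at most $x$, whatever word is applied. This is the reason for the extra $+1$ in $G$.

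**Lemma 2.** *If $s\preceq t$, $u\sqsubseteq v$ and $(s,u)\ne(t,v)$, then $s\cdot u\prec t\cdot v$.*

*Proof.* Every letter $b$ satisfies $s\prec s\cdot b$ for all states $s$. By Lemma 1 and (C), it also preserves $\prec$.

Read $v$ from left to right. Apply each letter to the second state, and also to the first if that letter is kept in $u$. The relation $\preceq$ between the two states persists. A deleted letter makes it strict, and once strict it stays strict. $\square$

## 3. Four rules

Fix an instance $(M,n)$ of the master problem. A *configuration* $c$ consists of a tuple $(\alpha,x,r,u)$, a location $q$ of $M$, and counter values $z_1,\dots,z_d$. Here $u\in\{0,\dots,k\}^*$ is a stack with its top on the left, and $r$ counts zeros waiting to be pushed. We require all the *registers*
$$a_1,\dots,a_k,\ r,\ z_1,\dots,z_d$$
to lie in $\{0,\dots,x\}$. The *potential* of $c$ is
$$\Phi(c)=\text{the second component of }(\alpha,x)\cdot0^ru.$$

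The following rules leave $q$ and the counters unchanged.
$$
\begin{array}{llcll}
(1)&(\alpha,x,r+1,u)&\to&(\alpha,x,r,0u)\\
(2)&(\mathbf 0,x,0,0u)&\to&(\mathbf 0,x+1,0,u)\\
(3)&(\alpha,x,0,0u)&\to&(\alpha[x],x,x,0\,i\,u)&\text{if }\alpha\ne\mathbf 0\text{ has index }i\\
(4)&(\alpha,x,0,iu)&\to&(\alpha^{+i},x+1,0,u)&\text{if }1\le i\le k
\end{array}
$$
A *move* between two configurations is a rule, the inverse of a rule, or a transition of $M$. Transitions of $M$ leave $(\alpha,x,r,u)$ unchanged.

**Lemma 3.** *Started from $(\alpha,x,r,u)$, the rules terminate in $(s,0,\varepsilon)$, where $s=(\alpha,x)\cdot0^ru$. Every move preserves $\Phi$.*

*Proof.* We claim that $(t,0,bu)\to^*(t\cdot b,0,u)$ for every state $t=(\alpha,x)$ and letter $b$. For $b\ge1$ this is rule (4).

For $b=0$, use induction on $\alpha$. The case $\alpha=\mathbf 0$ is rule (2). Otherwise, rule (3) followed by $x$ uses of rule (1) gives $(\alpha[x],x,0,0^{x+1}iu)$. Apply the induction hypothesis $x+1$ times, and then rule (4). By (B), the result is $(\alpha,G_\alpha(x),0,u)$, as claimed.

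The first assertion follows from rule (1) and the claim. At most one rule applies to any configuration, so $\Phi$ is the final value of $x$ in a deterministic process. It is therefore invariant under the rules and their inverses. Transitions of $M$ do not affect it. $\square$

Let $\nu=(n,\dots,n)$. Let $c_0$ and $c_f$ be the configurations with tuple $(\nu,n,0,0^{n+1})$, all counters zero, and locations $q_0$ and $q_f$ respectively. Then
$$\Phi(c_0)=\Phi(c_f)=G_\nu^{\,n+1}(n)\ \ge\ F_\nu^{\,n+1}(n)=F_{\omega^{k-1}(n+1)}(n)=F_{\omega^k}(n).\tag{5}$$

Write $|u|_k$ for the number of occurrences of the letter $k$ in $u$. Every move preserves $a_k+|u|_k$. Hence every configuration reachable from $c_0$ by moves has $|u|_k\le n$. We encode only configurations with $|u|_k\le n$.

## 4. Configurations as words

Give each register a name, used as a new symbol. The *ruler* of a configuration is the word
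$$\rho=t_0\,0\,t_1\,0\cdots0\,t_x,$$
where $t_j$ lists, in a fixed order, the names of the registers with value $j$. So the ruler has $x$ zeros, and the value of a register is the number of zeros to the left of its name. For example, $\mathsf r\,0\,\mathsf a_2\mathsf z_1\,0\,0\,\mathsf a_1$ represents $x=3$, $r=0$, $a_2=z_1=1$ and $a_1=3$.

Represent the configuration by the word
$$k^{\,n-|u|_k}\ \rho\ q\ u.\tag{6}$$
Call the register names, the locations and the letter $k$ *markers*. Thanks to the padding prefix, every word (6) has the same number $N=n+k+d+2$ of marker occurrences.

List the markers as $\mu_1,\dots,\mu_\ell$. The *code* $\langle c\rangle$ is obtained from (6) by the substitution
$$\mu_j\mapsto\#\,0^j\,\#\,0^{\ell-j}\,\#.$$
It is a word over the $k+1$ letters $0,\dots,k-1,\#$, with exactly $3N$ occurrences of $\#$. We will use the following observation several times.

> **Alignment.** If $v\sqsubseteq v'$ and both words contain equally many $\#$, then any embedding matches these occurrences in order. It therefore embeds each $\#$-separated factor of $v$ into the corresponding factor of $v'$.

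**Lemma 4.** *If $\langle c'\rangle\sqsubseteq\langle c\rangle$ and $c'\ne c$, then $\Phi(c')<\Phi(c)$.*

*Proof.* By alignment, if a marker $\mu_i$ of $c'$ faces a marker $\mu_j$ of $c$, then $i\le j$ and $\ell-i\le\ell-j$. So the two marker sequences are equal. It follows that $q'=q$, that $u'\sqsubseteq u$, and that $\rho'$ is obtained from $\rho$ by deleting zeros.

If $\rho'=\rho$, then $x$ and all registers agree, so $u'\ne u$. Otherwise $x'<x$ and no register is larger in $c'$ than in $c$, so $(\alpha',x')\prec(\alpha,x)$ and $r'\le r$. In both cases Lemma 2 applies to $0^{r'}u'\sqsubseteq0^ru$. $\square$

In particular, distinct configurations have distinct codes. Define
$$R=\{(\langle c\rangle,\langle c'\rangle):\text{there is a move from }c\text{ to }c'\}.$$

**Lemma 5.** *The relation $R$ is a finite union of rational relations, each changing the length by a constant in $\{-1,0,1\}$. Automata for them can be built in elementary time.*

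*Proof.* Rational relations are closed under inverse, so we can ignore the inverse rules. Fix a transition of $M$, or fix a rule together with $q$ and, where relevant, $i$.

The move keeps $x$ or increases it by 1. It tests some registers for zero. It changes each register by $-1$, $0$ or $1$, or sets it to $0$ or to $x$. On the ruler, each name therefore moves by at most one position or jumps to an end. A finite automaton checks this by reading the blocks $t_j,t'_j$ of the two rulers in lockstep, remembering the previous pair of blocks and the names seen so far. So the induced relation $T$ on rulers is rational.

On the suffix $qu$, the move replaces a fixed prefix $y$ by a fixed prefix $y'$ and copies the rest. On words (6), it is thus the concatenation
$$(k^*\times k^*)\cdot T\cdot(y,y')\cdot\mathrm{Id}_{\{0,\dots,k\}^*},$$
restricted on both sides to words with exactly $n$ occurrences of $k$. This regular restriction and the substitution of markers preserve rationality. All the automata can be built in exponential time.

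Finally, $|\langle c\rangle|=N(\ell+3)+x+|u|-|u|_k$. This grows by 1 under rule (1), under rule (3) with $i<k$, and under rule (4) with $i=k$. In all other cases it is unchanged. $\square$

## 5. Proof of the theorem for lossy rewriting

Let $w=\langle c_0\rangle$ and $w'=\langle c_f\rangle$.

**Proposition 6.** *If $M$ has an accepting run, then there is a chain $(*)$ in which every $\sqsupseteq$ is an equality. If there is any chain $(*)$, then $M$ has an accepting run.*

*Proof.* Suppose $M$ accepts. Apply the rules from $c_0$ until they terminate. By Lemma 3 and (5), we now have $x\ge F_{\omega^k}(n)$. By the promise, some accepting run has at most $x$ steps, so its counters never exceed $x$. Perform this run, and then undo the rules. This leads to $c_f$.

Conversely, consider any chain $(*)$. All its words are codes, because $R$ relates only codes. Each $R$-step preserves $\Phi$ by Lemma 3, and each strict $\sqsupseteq$ decreases $\Phi$ by Lemma 4. Since $\Phi(c_0)=\Phi(c_f)$, no $\sqsupseteq$ is strict. The chain is therefore a sequence of moves from $c_0$ to $c_f$. The rules and their inverses change neither the location nor the counters, so the remaining moves form an accepting run of $M$. $\square$

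With Lemma 5 and the Fact, this proves that **LR[1-bld] over $k+1$ letters is $\mathbf F_{\omega^k}$-hard.**

## 6. The other problems

None of the remaining reductions needs a new letter. The first two follow [KS, §5].

### Embedding

Let
$$S=\{(v\#0^i\#,\ v'\#0^j\#): v\mathrel Rv',\ |v|+i=|v'|+j\},$$
$$E=(w'\#\#,\varepsilon)\cdot S^*\cdot(\{\varepsilon\}\times w\#0^*\#),$$
where the star denotes iterated concatenation. By Lemma 5, $S^*$ is rational and length-preserving, hence synchronous. Prefixing a fixed word on one tape requires only a finite buffer. Appending a regular language on one tape after this bounded delay also preserves synchronicity. So $E$ is synchronous.

A pair in $E$ has the form
$$
\begin{array}{lllll}
\text{left:}& w'\#\# & v_m\#0^{i_m}\# & \cdots & v_1\#0^{i_1}\#\\
\text{right:}& v_m'\#0^{j_m}\# & v_{m-1}'\#0^{j_{m-1}}\# & \cdots & w\#0^{j_0}\#
\end{array}
$$
with $v_h\mathrel Rv_h'$ for all $h$. Each side has $m+1$ blocks, and each block has $3N+2$ occurrences of $\#$. If the left word embeds in the right one, alignment yields a chain $(*)$.

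Conversely, take a chain $(*)$ without losses, and pad all blocks except $w'\#\#$ to one common length. The resulting pair is in $E$, and its left word embeds in its right word block by block. By Proposition 6, $E\cap{\sqsubseteq}$ is nonempty exactly when $M$ accepts.

### Lossy channels

Take an automaton for $R\cdot(\#,\#)$ with a single initial state that has no incoming transition and a single final state that has no outgoing transition. Merge these two states into a state $p$. Treat first-tape letters as channel reads and second-tape letters as channel writes. Ask whether $(p,w\#)$ can reach $(p,w'\#)$.

A chain $(*)$ without losses gives such a run, with one loop at $p$ for each step. Conversely, in any lossy FIFO run, the letters read followed by the final content form a subword of the initial content followed by the letters written. Here this means
$$v_1\#\cdots v_m\#\,w'\#\ \sqsubseteq\ w\#\,v_1'\#\cdots v_m'\#,\qquad\text{with }v_h\mathrel Rv_h'\text{ for all }h.$$
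Alignment yields a chain $(*)$, and Proposition 6 applies.

### Termination

Modify the moves in three ways.

- Drop the inverse rules.
- Add a *clock* register, initially 0, which every transition of $M$ increments. Like every register, it must stay at most $x$.
- Add a *restart* move, enabled at $q_f$ when all counters of $M$ are zero. It goes to $q_0$ and resets the clock to 0.

The potential is defined as before, and Lemmas 3–5 hold with the same proofs.

If $M$ accepts, apply the rules from $c_0$ until they terminate. Then repeat a shortest accepting run followed by a restart forever. This gives an infinite chain from $\langle c_0\rangle$.

Conversely, consider an infinite chain from $\langle c_0\rangle$. It has finitely many losses, since each decreases $\Phi\in\mathbb N$. After the last loss, only finitely many rules are applied, by Lemma 3. From then on $x$ is constant, so the clock forces infinitely many restarts. Between two consecutive restarts lies an accepting run of $M$.

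So the system terminates exactly when $M$ does not accept. This completes the proof of the theorem. $\blacksquare$

**Remark.** The construction is elementary in $k$ as well. Since $F_{\omega^\omega}(n)=F_{\omega^{n+1}}(n)$, taking $k=n+1$ also gives the $\mathbf F_{\omega^\omega}$ lower bound of [CS] for unbounded alphabets.
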